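\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\z}{\mathfrak z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\W}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\J}{J_\infty}
\newcommand{\1}{\mathbf 1}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Zhu}{Zhu}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{MainTh}{Main theorem}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
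\newtheorem{Co}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\title[Affine $W$-algebras in positive characteristic]
{Affine $W$-algebras over the integers\\ and in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the affine $W$-algebra of an arbitrary nilpotent element, at an arbitrary level, over fields of very good characteristic and over $\Z[1/D][k]$. It is the zeroth cohomology of a cosimplicial vertex algebra whose higher cohomology vanishes. We deduce a PBW theorem, determine the $p$-centre and the Zhu algebra, and compute the BRST cohomology in characteristic $p$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the quantized Drinfeld--Sokolov reduction of Feigin--Frenkel \cite{FF} and Kac--Roan--Wakimoto \cite{KRW} when $\C$ is replaced by a commutative ring, in particular by a field of positive characteristic.

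\medskip

Let $G$ be a split reductive group over $\Z$ with Lie algebra $\g$, and let $(\,|\,)$ be an invariant symmetric bilinear form on $\g$. Let $\g=\bigoplus_{j\in\frac12\Z}\g_j$ be the grading defined by a rational cocharacter. Put $\n=\g_{>0}$ and $\q=\g_{\le0}$, and let $N$ be the unipotent group with Lie algebra $\n$. Let $\kk$ be a commutative ring, $k\in\kk$ and $f\in\g_{-1}\otimes\kk$. We call $(\kk,f)$ \emph{good} if, over $\kk$, the form is nondegenerate and
\[
\ad f:\g_j\to\g_{j-1}\quad\text{is surjective for }j\le\tfrac12 .
\]
There is then a transverse slice $S$ at $f$ with $\cO(S)\cong\Sym(\g^f)$. We write $\J S$ for its arc space and $S^{(1)}$ for its Frobenius twist.

Let $(C,Q)$ be the reduced BRST complex of \cite{dBT,KW}. Its part $M$ of degree zero is the tensor product of an affine vertex algebra of $\q$ and the $\beta\gamma$-system of $\g_{1/2}$. Over $\C$ one has $H^i(C,Q)=0$ for $i\ne0$, and $H^0(C,Q)\subset M$ is the $W$-algebra $\W^k(\g,f)$. The proof rests on the Poincar\'e lemma, and the free generators that it produces have denominators over which it gives no control. Reduction modulo $p$ therefore yields a $W$-algebra only for $p$ beyond an unspecified bound. The problem is to construct the $W$-algebra, with its PBW basis, in every very good characteristic.

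\medskip

Our solution is as follows. The symbol $\gr$ refers to the filtration by the number of derivatives.

\begin{MainTh}
Let $(\kk,f)$ be good and $k\in\kk$. There is a cosimplicial vertex algebra $B^\bullet$ over $\kk$ with $B^0=M$ such that $\W=H^0(B^\bullet)$ has the following properties.
\begin{enumerate}
\item $H^i(B^\bullet)=0$ for $i\ne0$, and $\gr\W\cong\cO(\J S)$. The formation of $\W$ commutes with every change of rings. For $\kk=\C$ it is the usual $W$-algebra.
\item If $\kk$ is a field of characteristic $p>0$, then $\W$ is free over a central subalgebra isomorphic to $\cO(\J S^{(1)})$.
\item If $\kk$ is a field of characteristic $p>0$, then
\[
\gr H^i(C,Q)\cong\cO(\J S)\otimes\Omega^i(\J N^{(1)})\qquad(i\ge0).
\]
\item Let $\kk$ be algebraically closed of characteristic $p>0$, with $p$ good for $G$ and the derived group of $G$ simply connected. Assume that $p$ is odd or that the grading is a $\Z$-grading. Then the Zhu algebra of $\W$ is the modular finite $W$-algebra $U(\g,f)$.
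\end{enumerate}
\end{MainTh}

The four parts are Theorems \ref{Th:main}, \ref{Th:pcentre}, \ref{Th:cartier} and \ref{Th:zhu}. By (1), every $W$-algebra of a simple Lie algebra has free generators whose operator product expansions have coefficients in $\Z[1/D][k]$, where $D$ is the product of the primes that are not very good. For $\mathfrak{gl}_n$ the coefficients lie in $\Z[k]$ (Corollary \ref{Co:forms}). By (3), the BRST complex itself gives the wrong answer in characteristic $p$: if $\n\neq0$, its zeroth cohomology is larger than $\W$, and none of its higher cohomology groups vanishes.

\medskip

The finite analogue of the problem is understood. Premet \cite{P1,P2} introduced modular finite $W$-algebras and studied them by reduction modulo large primes. Goodwin and Topley \cite{GT} proved the PBW theorem and described the $p$-centre under the standard hypotheses. They take invariants of a unipotent group instead of its Lie algebra, and we owe this idea to them. On the affine side, Arakawa and Wang \cite{AW} introduced the $p$-centre of the affine vertex algebra, and the Virasoro case was studied in \cite{JLM}. The centre at the critical level, which corresponds over $\C$ to the principal $W$-algebra at that level, was studied by Arakawa, Topley and Villarreal \cite{ATV}. Dhillon and Losev \cite{DL} determined the affine Harish-Chandra centre in terms of opers. For rectangular nilpotent elements in type $A$ there are explicit generators with integer coefficients \cite{AM}. To our knowledge, no construction for general $f$ and $k$ was known.

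The method of \cite{GT} does not apply directly, since the arc group $\J N$ does not act on $M$ by automorphisms. We replace the action by a homomorphism from $M$ to a \emph{semidirect} product $M\ltimes\cO(\J N)$. It is defined in characteristic zero, by solving the BRST equation with coefficients in functions on the big cell of a flag variety. The main point is that the solution has no denominators.

\medskip

Section \ref{sec:prelim} fixes notation for slices and filtrations. Section \ref{sec:brst} recalls the BRST complex and adjoins functions to it. The homomorphism above is constructed in Section \ref{sec:coaction}, and the vanishing theorem is proved in Section \ref{sec:vanishing}. Sections \ref{sec:pcentre}, \ref{sec:cartier} and \ref{sec:zhu} treat the $p$-centre, the BRST cohomology and the Zhu algebra.

\section{Preliminaries}\label{sec:prelim}

\subsection{The slice}
Let $T\subset G$ be a split maximal torus with Lie algebra $\ft$. The grading is given by some $x\in X_*(T)\otimes\Q$ such that $j_\alpha=\alpha(x)\in\frac12\Z$ for all roots $\alpha$. We use a basis of $\g$ over $\Z$ consisting of root vectors $u_\alpha$ and a basis of $\ft$. Unless stated otherwise, Greek indices run over the roots of $\n$. Let $P$ be the parabolic subgroup with Lie algebra $\q$. Writing $N$ as a product of root subgroups gives $\cO(N)=\Z[y_\alpha]$.

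Put $\chi=(f|\,\cdot\,)$. The affine subspace
\[
\Sigma=\{\xi\in\g^*\ ;\ \xi=\chi\text{ on }\g_{\ge1}\}
\]
is stable under $N$, and $\cO(\Sigma)=\Sym(\g_{\le1/2})$. Give $a\in\g_j$ the weight $1-j$ and $y_\alpha$ the weight $j_\alpha$. These weights are positive for $j\le\frac12$, and the action map $N\times\Sigma\to\Sigma$ is homogeneous.

The following lemma is well known over fields \cite{GG,GT}.

\begin{Lem}\label{Lem:slice}
If $(\kk,f)$ is good, there is a homogeneous affine subspace $S\subset\Sigma$ with $\cO(S)\cong\Sym(\g^f)$ such that the action map $N\times S\to\Sigma$ is an isomorphism.
\end{Lem}

\begin{proof}
The map $\g_{\le1/2}\to\n^*$, $a\mapsto\chi([a,\,\cdot\,])=([f,a]|\,\cdot\,)$, is surjective with kernel $\g^f$. Choose a graded complement $\mathfrak c$ of $\g^f$ and put $S=\{\xi\in\Sigma\,;\,\xi(\mathfrak c)=0\}$. Then $\cO(\Sigma)\to\cO(N)\otimes\cO(S)$ is a graded homomorphism of symmetric algebras on positively graded projective modules. On generators modulo decomposable elements it is the isomorphism $\g_{\le1/2}\to\n^*\oplus\g_{\le1/2}/\mathfrak c$. Hence it is surjective, by induction on the weight. It is bijective because the ranks agree in each weight.
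\end{proof}

\subsection{Vertex algebras and their filtrations}\label{ss:filt}
Vertex (super)algebras over a ring are taken in the sense of Borcherds \cite{B}. We write $\partial^{(n)}v=v_{(-n-1)}\1$. An element $w$ is \emph{central} if $v_{(n)}w=0$ for all $v$ and all $n\ge0$. It suffices to check this for generators $v$. If $R$ is a free supercommutative algebra on generators $v^i$, then $\J R$ is the free supercommutative algebra on the $\partial^{(n)}v^i$, $n\geq 0$.

Let $V$ be a vertex superalgebra over a field of characteristic zero, freely generated by finitely many elements $v^i$ of positive weight. It has a basis of ordered monomials
\begin{equation}\label{eq:pbw}
v^{i_1}_{(-n_1-1)}\cdots v^{i_m}_{(-n_m-1)}\1\qquad(n_1,\dots,n_m\ge0).
\end{equation}
Let $F^sV$ be the span of those with $\sum n_l\ge s$. This is Li's canonical filtration \cite{Li}, and it has the following properties.
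\begin{enumerate}
\item It is finite in each weight, and it is preserved by homomorphisms and by derivations of vertex algebras.
\item The product $v_{(-1)}w$ makes $\gr V$ the algebra $\J R$, where $R=V/F^1V$ is free on the $v^i$.
\item For $n\ge0$ the operator $v_{(n)}$ maps $F^sV$ to $F^{s-n}V$ and induces a derivation of $\gr V$.
\end{enumerate}
Suppose that the span of the monomials \eqref{eq:pbw} over a subring is closed under all products. Its intersection with $F^sV$ is again spanned by monomials. So the finiteness in (1), as well as (2) and (3), hold for this span and for all its base changes. Subalgebras always carry the induced filtration. The \emph{symbol} of an element is its leading term in $\gr V$.

We use two standard facts about a complex $E$ in nonnegative degrees whose filtration is finite in each weight. If $H^i(\gr E)=0$ for $i\ne0$, then $H^i(E)=0$ for $i\neq0$ and $\gr H^0(E)=H^0(\gr E)$. If every homogeneous class in $H(\gr E)$ is represented by the symbol of a cocycle, then $\gr H(E)=H(\gr E)$.

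\section{The BRST complex}\label{sec:brst}

In this section and the next we work over the polynomial ring
\[
A=\Z[k]\otimes\cO(\g_{-1})
\]
and its fraction field $K$, with $f$ the tautological element of $\g_{-1}\otimes A$. Any triple $(\kk,f,k)$ is obtained by a homomorphism $A\to\kk$. Goodness is not needed here.

\subsection{Test spaces}
Let $Y$ be the open $N$-orbit of the base point $o\in G/P$, identified with $N$ by $n\mapsto no$. Fix a closed embedding $G\subset GL(L)$ over $\Z$, and let $G$ act on $U=\End(L)$ by left multiplication. A \emph{test space} is a product $Z=Y^r$ or $Z=Y^r\times U$ with $r\ge0$. The space $U$ is used only in Section \ref{sec:pcentre}.

The group $N$ acts diagonally on $Z$, and the induced action of $\n$ on $\cO(Z)$ extends to an action of $\g$ by derivations. We grade the polynomial ring $\cO(Z)$ by positive rational weights so that $\g_j$ lowers weights by $j$. On $Y$ we use the weights of the $y_\alpha$. On $U$ we use the grading by $x$, shifted by a large multiple of the polynomial degree. Note two facts:
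\begin{align}
&\text{the ideal of $o$ in $\cO(Y)$ is stable under $\q$;}\label{eq:fixed}\\
&\text{the matrix $(u_\alpha y_\beta)$ is invertible over $\Z[y_\gamma]$.}\label{eq:frame}
\end{align}

\subsection{The complex $C(Z)$}
Let $V^k(\g)\ltimes\cO(\J Z)$ be the vertex algebra over $K$ generated by the currents $a\in\g$ of level $k(\,|\,)$ and the commutative vertex algebra $\cO(\J Z)$, with $[a_\lambda F]=aF$ for $F\in\cO(Z)$. As a module over the affine Lie algebra it is induced from the $\g[t]$-module $\cO(\J Z)$; compare \cite{AG}.

Tensor it with odd fields $\vp_\alpha,\vp^\alpha$ and even fields $\Phi_a$, $a\in\g_{1/2}$, where
\[
[\vp_\alpha{}_\lambda\vp^\beta]=\delta_{\alpha\beta},\qquad
[\Phi_a{}_\lambda\Phi_b]=-\chi([a,b]).
\]
Set $\Phi_a=0$ for $a\in\g_{\ge1}$, and write $[a,u_\beta]\equiv\sum_\gamma c_{a\beta}^\gamma u_\gamma$ modulo $\q$. The BRST differential is $Q=d_{(0)}$, where
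\[
d=\sum_\alpha\bigl(u_\alpha-\chi(u_\alpha)-\Phi_{u_\alpha}\bigr)\vp^\alpha
-\frac12\sum_{\alpha,\beta,\gamma}c_{u_\alpha\beta}^\gamma:\!\vp_\gamma\vp^\alpha\vp^\beta\!:.
\]
We call this the \emph{full complex}. The convention of \cite{KRW} is obtained by changing the signs of $f$ and $\Phi$. Over $\C$ the elements $f$ and $-f$ are conjugate under $T$.

Define $X_a$, linearly in $a\in\g$, by
\[
X_a=a+\sum_{\beta,\gamma}c_{a\beta}^\gamma:\!\vp_\gamma\vp^\beta\!:\ \ (a\in\q),\qquad
X_a=\Phi_a+\chi(a)\1\ \ (a\in\n).
\]
The nonzero brackets among the $X_a$, the $\vp^\alpha$ and the functions $F\in\cO(Z)$ are those of the $\Phi_a$ and
\begin{equation}\label{eq:ope}
[X_a{}_\lambda X_b]=X_{[a,b]}+\lambda\tau(a,b),\quad
[X_a{}_\lambda\vp^\gamma]=-\sum_\beta c_{a\beta}^\gamma\vp^\beta,\quad
[X_a{}_\lambda F]=aF,
\end{equation}
where $a,b\in\q$ and $\tau(a,b)=k(a|b)+\tr_{\g/\q}(\ad a\,\ad b)$. Moreover
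\begin{equation}\label{eq:Q}
\begin{gathered}
QX_a=\sum_\alpha\vp^\alpha_{(-1)}X_{[u_\alpha,a]}+\sum_\alpha t_\alpha(a)\,\partial\vp^\alpha\qquad(a\in\g),\\
Q\vp^\gamma=-\sum_{\alpha<\beta}c_{u_\alpha\beta}^\gamma\vp^\alpha\vp^\beta,\qquad
QF=\sum_\alpha\vp^\alpha\,u_\alpha F,
\end{gathered}
\end{equation}
where $t_\alpha(a)\in\Z[k]$ for $a$ in our basis. The formulas involving $F$ follow at once from the definitions. The others are the formulas of \cite[\S2]{KW}, \cite[\S5]{DK}, which hold for any $f\in\g_{-1}$. The values of the $t_\alpha(a)$ will not matter.

Let $C(Z)_K$ be the subalgebra generated by the $X_a$, the $\vp^\alpha$ and $\cO(Z)$. By \eqref{eq:ope} and the PBW theorem, it is freely generated by the $X_a$ for $a$ in the basis of $\g_{\le1/2}$, the $\vp^\alpha$ and the coordinates on $Z$. By \eqref{eq:Q} it is a subcomplex, graded by the number of factors $\vp^\alpha$. Give $X_a$ the weight of $a$ and $\vp^\alpha$ the weight $j_\alpha$. All generators then have positive weight, and $Q$ preserves weights.

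Let $C(Z)$ be the $A$-span of the monomials \eqref{eq:pbw}, ordered so that the modes of the $X_a$, $a\in\q$, stand on the left.

\begin{Lem}\label{Lem:lattice}
$C(Z)$ is a vertex superalgebra over $A$, stable under $Q$. The complex $\gr C(Z)$ is obtained by applying $\J$ to the Chevalley--Eilenberg complex $\Lambda(\n^*)\otimes\cO(\Sigma\times Z)$.
\end{Lem}

\begin{proof}
As a module over the affinization of $\q$ over $A$, the space $C(Z)$ is induced from the span of the monomials in the other generators. So it is stable under the modes of the $X_a$. By \eqref{eq:ope}, commuting a mode of an element of $\Lambda(\n^*)\otimes\cO(Z)$ past these modes produces modes of elements of the same integral algebra. Hence $C(Z)$ is stable under the modes of all generators. It is generated from $\1$ by these modes, so the Borcherds identity shows that it is closed under all products. The remaining claims follow from \eqref{eq:Q}, since $X_a$ has the function $a|_\Sigma$ as its symbol and $\partial\vp^\alpha\in F^1$.
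\end{proof}

We write $\bar Q$ for the differential of $\gr C(Z)$, and $B(Z)$ for the part of $C(Z)$ of degree zero. Put
\[
C=C(\mathrm{pt}),\qquad M=B(\mathrm{pt}).
\]
Thus $B(Z)=M\ltimes\cO(\J Z)$ and $\gr B(Z)=\cO(\J(\Sigma\times Z))$.

Projections and diagonal maps of test spaces induce homomorphisms of the complexes $C(Z)$. By \eqref{eq:fixed}, restriction to $\{o\}\times Z$ induces a homomorphism of vertex superalgebras
\[
\varepsilon:C(Y\times Z)\to C(Z).
\]
It does not commute with $Q$.

\subsection{The de Rham complex}\label{ss:derham}
By \eqref{eq:frame}, the elements $\bar Qy_\alpha$ form a basis of $\n^*\otimes\cO(N)$ over $\cO(N)$. Hence $\J(\Lambda(\n^*)\otimes\cO(N))$ is the free supercommutative algebra on the elements $\partial^{(n)}y_\alpha$ and $\bar Q\partial^{(n)}y_\alpha$. In other words, over any ring it is the de Rham complex $\Omega(\J N)$ of a polynomial algebra.

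\section{The coaction of the arc group}\label{sec:coaction}

\subsection{The homomorphism $\rho$}
The following theorem is the basis of the rest of the paper.

\begin{Th}\label{Th:rho}
For each test space $Z$ there is a unique homomorphism
\[
\rho_Z:B(Z)\to B(Y\times Z)
\]
of vertex algebras over $A$ such that $Q\rho_Z=0$ and $\varepsilon\rho_Z=\id$. It preserves weights and filtrations, and $\gr\rho_Z$ is the pullback by the map of arc spaces induced by
\begin{equation}\label{eq:action}
\Sigma\times N\times Z\to\Sigma\times Z,\qquad(\xi,n,z)\mapsto(n^{-1}\xi,\,n^{-1}z).
\end{equation}
For $F\in\cO(Z)$ one has $(\rho_ZF)(n,z)=F(n^{-1}z)$. The restriction of $\rho_Z$ to $M$ is $\rho:=\rho_{\mathrm{pt}}$.
\end{Th}

\subsection{Proof of Theorem \ref{Th:rho}}\label{ss:proof}
\mbox{}

\textbf{Step 1.} We construct $\rho_Z$ over $K$. In the coordinates $(n,n^{-1}\xi,n^{-1}z)$ on $\Sigma\times Y\times Z$, the group $N$ acts on the first factor only. By Lemma \ref{Lem:lattice} and \S\ref{ss:derham},
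\[
\gr C(Y\times Z)_K\cong\Omega(\J N)\otimes\cO(\J(\Sigma\times Z))
\]
as complexes. By the Poincar\'e lemma the cohomology lies in degree zero, and $\gr\varepsilon$ maps it isomorphically onto $\gr B(Z)_K$. Hence
\begin{equation}\label{eq:eps}
\varepsilon:H^0(C(Y\times Z)_K)\to B(Z)_K
\end{equation}
is an isomorphism of vertex algebras. Let $\rho_Z$ be its inverse. Uniqueness and the description of $\gr\rho_Z$ follow.

The function $F(n^{-1}z)$ is $N$-invariant, hence killed by $Q$, and it restricts to $F$ at $n=1$. So it equals $\rho_ZF$. In the same way $\rho_Z|_M=\rho$. By Lemma \ref{Lem:lattice}, it remains to prove that
\begin{equation}\label{eq:goal}
\rho(X_a)\in B(Y)\quad\text{for $a$ in the basis of }\g_{\le1/2}.
\end{equation}

\textbf{Step 2.} We determine the shape of $\rho(X_a)$. Write $\Ad_n(a)=\sum_bF_b(n)\,b$, where $b$ runs over the basis of $\g$ and $F_b\in\Z[y_\alpha]$. Put
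\[
X'=\sum_b(F_b)_{(-1)}X_b\in B(Y).
\]
Its class modulo $F^1$ is the $N$-invariant function $(\xi,n)\mapsto\xi(\Ad_na)$.

Let $E\subset C(Y)$ be the supercommutative subalgebra generated by the $y_\alpha$ and the $\vp^\alpha$. It is the complex $\Omega(\J N)$ of \S\ref{ss:derham}. It is graded by the number of derivatives, $E=\bigoplus_sE_s$, and $Q$ preserves this grading. We claim that
\begin{equation}\label{eq:E1}
QX'\in E_1.
\end{equation}
Indeed, by \eqref{eq:Q}, $QX'$ is a linear combination of terms
\[
(QF)_{(-1)}X_b,\qquad F_{(-1)}\vp^\alpha_{(-1)}X_b,\qquad F\,\partial\vp^\alpha\qquad(F\in\cO(Y)).
\]
For $H\in E_0$ we have $H_{(0)}X_b\in E_0$, and $H_{(n)}X_b=0$ for $n\ge1$, by \eqref{eq:ope}. The Borcherds identity therefore gives
\[
(F\vp^\alpha)_{(-1)}X_b-F_{(-1)}\vp^\alpha_{(-1)}X_b
=\partial F\cdot\vp^\alpha_{(0)}X_b+\partial\vp^\alpha\cdot F_{(0)}X_b\in E_1.
\]
Thus $QX'\equiv H+\sum_b(H_b)_{(-1)}X_b$ modulo $E_1$, where $H,H_b\in E_0$ and $b$ runs over the basis of $\g_{\le1/2}$. The class of $QX'$ modulo $F^1$ is then $H+\sum_bH_b\,b$. This class is zero, because the class of $X'$ is invariant. Hence $H=H_b=0$, which proves \eqref{eq:E1}.

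The element $QX'$ is a cocycle of degree one in $E_1$. By the Poincar\'e lemma over $K$, there is
\[
\omega=\sum_\beta h_\beta\,\partial y_\beta,\qquad h_\beta\in K[y_\alpha],
\]
with $Q\omega=-QX'$. We have $\varepsilon(X')=X_a$ and $\varepsilon(\omega)=0$. Therefore $\rho(X_a)=X'+\omega$.

\textbf{Step 3.} We show that $\omega$ has no denominators. The part of $E_1$ of degree one is a free module over $A[y_\gamma]$ with basis $\partial\vp^\alpha$, $\vp^\alpha\partial y_\beta$. Since $Q\,\partial y_\beta=\partial\bigl(\sum_\alpha\vp^\alpha u_\alpha y_\beta\bigr)$, the coefficient of $\partial\vp^\alpha$ in $Q\omega$ is
\[
\sum_\beta h_\beta\cdot u_\alpha y_\beta .
\]
It lies in $A[y_\gamma]$, because $Q\omega=-QX'\in C(Y)$. By \eqref{eq:frame} we get $h_\beta\in A[y_\gamma]$ for all $\beta$. This proves \eqref{eq:goal} and the theorem.\qed

\subsection{The cosimplicial vertex algebra}
Put $B^r=B(Y^r)$. Projections and diagonal maps make $H^0(C(Y^{r+1})_K)$, $r\ge0$, a cosimplicial vertex algebra. We transport this structure to $B^r_K$ by \eqref{eq:eps}. The cofaces $\delta_i:B^r_K\to B^{r+1}_K$ are then as follows. We have $\delta_0=\rho_{Y^r}$, and for $1\le i\le r+1$ the map $\delta_i$ is induced by the projection $Y^{r+1}\to Y^r$ that omits the $i$-th factor. The codegeneracies are $\varepsilon$ and the restrictions to diagonals.

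By Theorem \ref{Th:rho}, all these maps preserve the $A$-forms. So $B^\bullet$ is a cosimplicial vertex algebra over $A$, and hence over any $\kk$ by base change. We regard it as a complex with differential $\sum_i(-1)^i\delta_i$ and define
\[
\W=\W^k_\kk(\g,f)=H^0(B^\bullet)=\{m\in M\ ;\ \rho(m)=m\}.
\]
This is a vertex subalgebra of $M$. Since $Q\rho=0$, it is contained in $H^0(C,Q)$.

\section{Vanishing of cohomology}\label{sec:vanishing}

From now on $(\kk,f)$ is good, and all objects are taken over $\kk$.

\subsection{The PBW theorem}

\begin{Th}\label{Th:main}
We have $H^i(B^\bullet)=0$ for $i\ne0$, and
\[
\gr\W=\cO(\J\Sigma)^{\J N}\cong\cO(\J S).
\]
For every $\kk$-algebra $\kk'$ the map $\W_\kk\otimes\kk'\to\W_{\kk'}$ is an isomorphism. If $\Q\subset\kk$, then $\W=H^0(C,Q)$. In particular $\W_\C$ is the usual $W$-algebra.
\end{Th}

\begin{proof}
We have $\gr B^r=\cO(\J(\Sigma\times N^r))$. By Lemma \ref{Lem:slice}, write $\xi\in\Sigma$ as $\xi=gs$ with $g\in N$ and $s\in S$. Then
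\[
(\xi,n_1,\dots,n_r)\mapsto(s;\,g_0,\dots,g_r)=(s;\,g^{-1},g^{-1}n_1,\dots,g^{-1}n_r)
\]
is an isomorphism $\Sigma\times N^r\cong S\times N^{r+1}$. By \eqref{eq:action}, in these coordinates $\gr\delta_i$ is induced by omitting $g_i$, for every $i\ge0$. Thus
\begin{equation}\label{eq:bar}
\gr B^r\cong\cO(\J S)\otimes\cO(\J N)^{\otimes(r+1)},
\end{equation}
and $\gr\delta_i$ inserts $1$ in the $i$-th place. Evaluation of the zeroth factor at the identity contracts this complex onto $\cO(\J S)$. The first two assertions follow from \S\ref{ss:filt}.

The module $\gr\W$ is projective, so the filtration of $\W$ splits. The base change map is therefore an isomorphism on $\gr$, and hence an isomorphism.

By Lemma \ref{Lem:slice} and \S\ref{ss:derham}, over any $\kk$ we have
\begin{equation}\label{eq:grC}
\gr C\cong\cO(\J S)\otimes\Omega(\J N).
\end{equation}
If $\Q\subset\kk$, this gives $\gr H^0(C,Q)\subset\cO(\J S)=\gr\W$, so that $\W=H^0(C,Q)$. Over $\C$, the inclusion of $C$ in the full complex is a quasi-isomorphism \cite[\S4]{KW}, so $H^0(C,Q)$ is the usual $W$-algebra.
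\end{proof}

Suppose that $\g^f$ has a homogeneous basis $s_1,\dots,s_\ell$, as it does over a field or a principal ideal domain. Choose homogeneous $w^i\in\W$ with symbols $s_i\in\cO(S)$. By the theorem, the monomials \eqref{eq:pbw} in the $w^i$ form a basis of $\W$, for any fixed order of the modes. Thus $\W$ is freely generated by the $w^i$.

\begin{Co}\label{Co:forms}
Let $\g_\C$ be simple, and let $D$ be the product of the primes that are not very good for it. For every nilpotent orbit, the $W$-algebra defined by the Dynkin grading has a freely generated form over $\Z[1/D][k]$. For $\mathfrak{gl}_n$ it has such a form over $\Z[k]$.
\end{Co}

\begin{proof}
Take $G$ simply connected with the normalized invariant form, or $G=GL_n$ with the trace form and $D=1$. The form is nondegenerate over $\Z[1/D]$. By \cite[\S2.3]{GT}, the orbit has a representative $f$ over $\Z$, with a cocharacter that gives its Dynkin grading over $\C$ and over every algebraically closed field of characteristic prime to $D$. These gradings are good \cite[\S3]{GT}. So the cokernel of $\ad f:\g_j\to\g_{j-1}$, $j\le\frac12$, vanishes at every residue field of $\Z[1/D]$, and is zero. Apply Theorem \ref{Th:main} to $\kk=\Z[1/D][k]$.
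\end{proof}

\subsection{The Miura map}
The projection $\q\to\g_0$ induces a homomorphism from $M$ onto the tensor product $M_0$ of the affine vertex algebra $V^\tau(\g_0)$ and the algebra generated by the $\Phi_a$.

\begin{Pro}
If $\kk$ is a field, the map $\W\to M_0$ is injective.
\end{Pro}

\begin{proof}
We may assume that $\kk$ is algebraically closed. We have $\gr M_0=\cO(\J\Sigma_0)$, where $\Sigma_0=\{\xi\in\Sigma\,;\,\xi(\g_{<0})=0\}$. The symbols of elements of $\W$ are $\J N$-invariant. So it suffices to show that $\J(N\times\Sigma_0)\to\J\Sigma$ is dominant, and for this that $N\times\Sigma_0\to\Sigma$ is \'etale at one point.

The elements $h_\alpha=[u_\alpha,u_{-\alpha}]$ are nonzero. Otherwise the nondegeneracy of the form would give $d\alpha=0$ as well. Both $\alpha$ and $\alpha^\vee$ would then be divisible by the characteristic, contrary to $\langle\alpha,\alpha^\vee\rangle=2$. Choose $\zeta\in\ft^*$ with all $\zeta(h_\alpha)\ne0$. The pairing $(\chi+\zeta)([u,a])$ between $u\in\n$ and $a\in\g_{<0}$ is triangular with respect to the grading, with diagonal entries $\zeta(h_\alpha)$. Hence the map is \'etale at $(1,\chi+\zeta)$.
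\end{proof}

\section{The $p$-centre}\label{sec:pcentre}

In this section and the next, $\kk$ is a field of characteristic $p>0$. For a $\kk$-algebra $R$, let $R^{(p)}$ be the subalgebra generated by the $p$-th powers.

\subsection{Central elements}
For $n\ge1$ and $a$ in the basis of $\g_{\le1/2}$, put
\[
z_{a,n}=\begin{cases}
\bigl(X_{a\,(-n)}^{\,p}-X_{a^{[p]}\,(-pn)}\bigr)\1&(a\in\q),\\
X_{a\,(-n)}^{\,p}\1&(a\in\g_{1/2}).
\end{cases}
\]
As in \cite{AW}, the operators applied here to $\1$ commute with the modes of all generators of $B(Z)$, for every test space $Z$. This follows from \eqref{eq:ope}, the identity $\ad(v^p)=(\ad v)^p$, the equality $\tau(a,[a,b])=0$, and the fact that $a^{[p]}$ acts on $\cO(Z)$ as $a^p$. So $z_{a,n}$ is central in $B(Z)$. Its symbol is $(\partial^{(n-1)}a)^p$. The elements of $\cO(\J Z)^{(p)}$ are also central, since the nonnegative modes of the generators act on $\cO(\J Z)$ by derivations.

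Let $\z^r\subset B^r$ be the commutative algebra generated by the $z_{a,n}$ and $\cO(\J Y^r)^{(p)}$. It is a polynomial algebra, and $\gr\z^r=(\gr B^r)^{(p)}$. We define the \emph{$p$-centre} of $\W$ to be
\[
\z_p(\W)=\W\cap\z^0.
\]

\begin{Th}\label{Th:pcentre}
We have $\gr\z_p(\W)=\cO(\J S)^{(p)}$. The algebra $\W$ is free over $\z_p(\W)$, with a basis given by the ordered monomials \eqref{eq:pbw} in the $w^i$ in which each mode occurs fewer than $p$ times. There is an isomorphism $\z_p(\W)\cong\cO(\J S^{(1)})$ under which $\partial^{(pn)}$ corresponds to $\partial^{(n)}$.
\end{Th}

The proof is given in \S\ref{ss:pproof}. It requires that $\rho$ preserve the algebras $\z^r$. To avoid computing $p$-th powers, we characterize these algebras by their action on functions, as one does for the centre of a ring of differential operators in characteristic $p$ (compare \cite{BMR}).

\subsection{Stability under $\rho$}

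\begin{Lem}\label{Lem:central}
Let $r\in\{0,1\}$. An element of $B^r$ is central in $B(Y\times U)$ if and only if it lies in $\z^r$.
\end{Lem}

\begin{proof}
Let $b\in B^r$ be homogeneous and central in $B(Y\times U)$, with symbol $\bar b$. We show that all partial derivatives of the polynomial $\bar b$ vanish. Then $\bar b\in\gr\z^r$, and the lemma follows by induction along the filtration. We use that $\bar b$ is killed by the derivations of \S\ref{ss:filt}(3). Write $a^{[l]}=\partial^{(l)}a$ and $y_\beta^{[l]}=\partial^{(l)}y_\beta$ for the variables.

For $F\in\cO(U)$, $a\in\q$ and $l\ge m$, the derivation $F_{(m)}$ sends $a^{[l]}$ to $-\partial^{(l-m)}(aF)$. It kills all other variables. Suppose that $\partial\bar b/\partial a^{[m]}\ne0$ for some $a$ in the basis of $\q$, and take $m$ maximal. Then
\[
\sum_a\frac{\partial\bar b}{\partial a^{[m]}}\cdot aF=0\qquad\text{for all }F\in\cO(U).
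\]
The vector fields $a$ are linearly independent at the identity of $U=\End(L)$, hence over the function field of $U$. This is a contradiction.

For $c,a\in\g_{1/2}$, the derivation $\Phi_{c\,(m)}$ sends $a^{[m]}$ to $-\chi([c,a])$, and it kills all other variables. The form $\chi([c,a])$ is nondegenerate, because $(\kk,f)$ is good. So the derivatives of $\bar b$ in these variables vanish too.

Finally, let $r=1$, and let $m$ be maximal such that some $\partial\bar b/\partial y_\beta^{[m]}$ is nonzero. Applying $X_{a\,(m)}$, and using what has been proved, we get
\[
\sum_\beta\frac{\partial\bar b}{\partial y_\beta^{[m]}}\cdot ay_\beta=0\qquad\text{for all }a\in\q.
\]
The vector fields $a\in\q$ span the tangent space of $G/P$ at $go$ whenever $\q+\Ad_g\q=\g$. This is an open condition, and it holds if $g$ carries a Borel subalgebra of $\q$ to the opposite one. So the matrix $(ay_\beta)$ has rank $\dim Y$ over the function field of $Y$. This is again a contradiction.
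\end{proof}

\begin{Pro}\label{Pro:stable}
We have $\rho(\z^0)\subset\z^1$ and $Q\z^0=0$.
\end{Pro}

\begin{proof}
Let $\theta$ be the composite
\[
B(Y\times U)\xrightarrow{\ \rho_{Y\times U}\ }B(Y\times Y\times U)\longrightarrow B(Y\times U),
\]
where the second map restricts the middle factor to $o$. By \eqref{eq:fixed} it is a homomorphism. By \eqref{eq:action}, $\gr\theta$ is induced by the involution
\[
(\xi,n,u)\mapsto(n^{-1}\xi,\,n^{-1},\,n^{-1}u).
\]
Hence $\theta$ is an automorphism, and it preserves the centre. Since $\theta|_M=\rho$, Lemma \ref{Lem:central} gives $\rho(\z^0)\subset\z^1$.

For $z\in\z^0$, write $\rho(z)=\sum_iF_iz_i$ with $z_i\in\z^0$ and $F_i\in\cO(\J Y)^{(p)}$. As $QF_i=0$, we have $0=Q\rho(z)=\sum_iF_i\,Qz_i$. Applying $\varepsilon$, we obtain
\[
0=Q\Bigl(\sum_i\varepsilon(F_i)z_i\Bigr)=Q(\varepsilon\rho(z))=Qz.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{Th:pcentre}}\label{ss:pproof}
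The cofaces $\delta_i$, $i\ge1$, clearly map $\z^r$ to $\z^{r+1}$. So does $\delta_0$, by Proposition \ref{Pro:stable} and because it restricts to a ring homomorphism $\cO(\J Y^r)\to\cO(\J Y^{r+1})$. Thus $\z^\bullet$ is a subcomplex of $B^\bullet$, and $H^0(\z^\bullet)=\z_p(\W)$. Under \eqref{eq:bar},
\[
\gr\z^r\cong\cO(\J S)^{(p)}\otimes\bigl(\cO(\J N)^{(p)}\bigr)^{\otimes(r+1)}.
\]
The contraction used in the proof of Theorem \ref{Th:main} preserves these subalgebras. Hence $\gr\z_p(\W)=\cO(\J S)^{(p)}$. The algebra $\cO(\J S)$ is free over $\cO(\J S)^{(p)}$ on the monomials with all exponents less than $p$, which gives the stated basis.

By Lemma \ref{Lem:central}, $\z^0$ is stable under all $\partial^{(n)}$, and so is $\z_p(\W)$. We have $[\partial,X_{a\,(-n)}]=nX_{a\,(-n-1)}$, and the negative modes of $X_a$ commute with each other. Hence $\partial z_{a,n}=0$. So $\partial$ vanishes on $\z^0$, and so does $\partial^{(m)}$ for $p\nmid m$, being a multiple of $\partial^{(m-1)}\partial$. Choose homogeneous $z_i\in\z_p(\W)$ with symbols $s_i^p$. Then $\partial^{(pn)}z_i$ has symbol $(\partial^{(n)}s_i)^p$, so $\z_p(\W)$ is the polynomial algebra on these elements. The last assertion follows, since $\binom{pm+pn}{pn}\equiv\binom{m+n}{n}$ modulo $p$.\qed

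\section{BRST cohomology in positive characteristic}\label{sec:cartier}

\begin{Th}\label{Th:cartier}
For all $i\ge0$,
\[
\gr H^i(C,Q)\cong\cO(\J S)\otimes\Omega^i(\J N^{(1)}).
\]
The algebra $H^0(C,Q)$ is generated by $\W$ and $\z^0$.
\end{Th}

\begin{proof}
Let $h$ run over the coordinates $\partial^{(n)}y_\alpha$ on the factor $\J N$ of $\J\Sigma\cong\J N\times\J S$. By \eqref{eq:grC} and the Cartier isomorphism for polynomial algebras,
\[
H(\gr C)=\cO(\J S)\otimes\kk[h^p]\otimes\Lambda[h^{p-1}\bar Qh]
\cong\cO(\J S)\otimes\Omega(\J N^{(1)}).
\]
Products of cocycles are cocycles. So, by \S\ref{ss:filt}, it suffices to realize the displayed generators as symbols of cocycles. For $\cO(\J S)$ we use $\W$. For $h^p$ we use an element $z\in\z^0$ with that symbol, which is a cocycle by Proposition \ref{Pro:stable}. This already proves the assertion about $H^0$.

For $h^{p-1}\bar Qh$ we use the classical description of the inverse Cartier operator by division by $p$ (compare \cite{DI}). Let $R$ be a discrete valuation ring of characteristic zero with $R/pR=\kk$, and lift $f$ and $k$ to $R$. Let $h\in\gr^sM$, and lift it to $\tilde h\in\gr^sM_R$. Lift $z$ to an element $\tilde z\in F^{ps}M_R$ with symbol $\tilde h^p$. Since $Qz=0$, and since $F^{ps}C_R$ is a direct summand of the free module $C_R$, we have $Q\tilde z=pc$ with $c\in F^{ps}C_R$ and $Qc=0$. The class of $pc$ in $\gr^{ps}C_R$ is $\bar Q(\tilde h^p)=p\,\tilde h^{p-1}\bar Q\tilde h$. So the reduction of $c$ modulo $p$ is a cocycle with symbol $h^{p-1}\bar Qh$.
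\end{proof}

\begin{Rem}
The theorem also computes the cohomology of the full complex. As in \cite{dBT,KW}, the PBW theorem identifies that complex with the tensor product of $C$ and the subcomplex generated by the $\vp_\alpha$ and $Q\vp_\alpha$. For the PBW filtration, the associated graded of the latter is a Koszul complex. Its cohomology is therefore $\kk$ in every characteristic.
\end{Rem}

\section{The Zhu algebra}\label{sec:zhu}

In this section we make the assumptions of part (4) of the Main theorem.

\subsection{The statement}
For a graded vertex algebra $V$ and $v\in V$ of weight $\Delta$, put
\[
v*_nw=\sum_{j\ge0}\binom{\Delta}{j}v_{(j-n)}w .
\]
The binomial coefficients make sense by our assumption on $p$. The Zhu algebra $\Zhu(V)$ is the quotient of $V$ by the span $O(V)$ of the $v*_nw$ with $n\ge2$, and its product is $*=*_1$; see \cite{DK,DR}.

Let $\cG$ be the quotient of $U(\g)$ by the left ideal generated by the $u-\chi(u)$, $u\in\g_{\ge1}$. The modular finite $W$-algebra is $U(\g,f)=\cG^N$, the invariants of the algebraic group $N$. This is the definition of \cite[\S4]{GT} with isotropic subspace $0$. For the Kazhdan filtration, in which $\g_j$ has degree $1-j$, we have $\gr\cG=\cO(\Sigma)$.

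\begin{Th}\label{Th:zhu}
There is an isomorphism of algebras $\Zhu(\W)\cong U(\g,f)$.
\end{Th}

\subsection{Proof of Theorem \ref{Th:zhu}}
In characteristic zero this is \cite[Theorem 5.10]{DK}. We write down the isomorphism in that case and check that it is integral.

Let $R$ be the ring of Witt vectors of $\kk$ and $R_\Q$ its fraction field. Lift $f$ and $k$ to $R$. By Nakayama's lemma $(R,f)$ is good. The simple coroots are linearly independent in $\ft\otimes\kk$, since the derived group is simply connected. By the nondegeneracy of the form, so are the differentials of the simple roots. Hence the grading is given by $\ad x$ for some element of $\ft\otimes R$, which we now denote by $x$.

\textbf{Step 1.} We work over $R_\Q$. Give $\vp_\alpha$ the weight $1-j_\alpha$ and the current $a\in\g_j$ the weight $1-j$. The Zhu algebra of the full complex is $U(\g)\otimes\cA\otimes\mathrm{Cl}$ \cite[\S5]{DK}. Here $\cA$ is the Weyl algebra of the $\Phi_a$, $\mathrm{Cl}$ is the Clifford algebra of the $\vp_\alpha,\vp^\alpha$, and the current $a$ has class $a+k(x|a)$. The class of $:\!\vp_\gamma\vp^\beta\!:$ is $-\vp^\beta\vp_\gamma+j_\gamma\delta_{\beta\gamma}$. So for $a\in\q$ the class of $X_a$ is
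\begin{equation}\label{eq:eta}
a+\eta(a)-\sum_{\beta,\gamma}c_{a\beta}^\gamma\vp^\beta\vp_\gamma,\qquad
\eta(a)=k(x|a)+\sum_\beta j_\beta c_{a\beta}^\beta .
\end{equation}
Note that $\eta(a)\in R$ for $a\in\q\otimes R$.

Put $\mu(u)=u-\chi(u)-\Phi_u$ for $u\in\n$. By the PBW theorem, over $R$ as well as over $R_\Q$, the inclusion of $U(\g)$ induces an isomorphism
\[
\cG\cong(U(\g)\otimes\cA)/(U(\g)\otimes\cA)\mu(\n).
\]
Under it, left multiplication by $\mu(u)$ becomes $\ad u$. The product $g_1g_2$ of two invariants is obtained by applying to $g_2$ any lift of $g_1$ to $U(\g)\otimes\cA$.

The Zhu algebra of the full complex acts on $\Lambda(\n^*)\otimes\cG$, with the $\vp_\alpha$ acting by contraction. The image of $M$ preserves $1\otimes\cG$. By \eqref{eq:eta}, $X_a$ acts there as $a+\eta(a)$ for $a\in\q$, and as $\Phi_a$ for $a\in\g_{1/2}$. Define
\[
\psi:M\to\cG,\qquad m\cdot(1\otimes1)=1\otimes\psi(m).
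\]
This map kills $O(M)$.

The class of $d$ sends $1\otimes g$ to $\sum_\alpha\vp^\alpha\otimes\mu(u_\alpha)g$. Indeed, reordering its cubic term only adds multiples of diagonal matrix entries of the operators $\ad u_\alpha$, and these are zero. Since $d$ has weight one, the commutator of its class with that of $m$ is the class of $Qm$. For $w\in\W$ it follows that $\mu(\n)\psi(w)=0$, that is, $\psi(w)\in\cG^N$. It also follows that $\psi(v*w)=\psi(v)\psi(w)$ for $v,w\in\W$.

\textbf{Step 2.} The module $M_R$ is spanned by $\1$ and the elements $X_{a\,(-n)}m$ with $n\ge1$ and $m\in M_R$. Such an element differs from $X_a*_nm$ by elements of $M_R$ of lower weight. The map $\psi$ kills $X_a*_nm$ for $n\ge2$, and $\psi(X_a*m)$ was computed in Step 1. By induction on the weight we obtain two facts. First, $\psi(M_R)\subset\cG_R$. Second, if $m$ has weight $\Delta$, then $\psi(m)$ has Kazhdan degree at most $\Delta$, and its class in that degree is the image of $m$ in $M/F^1M=\cO(\Sigma)$.

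An element of the free module $\cG_R$ that is $N$-invariant over $R_\Q$ is $N$-invariant over $R$. By Theorem \ref{Th:main}, $\W_\kk=\W_R\otimes\kk$. So reduction modulo $p$ gives a multiplicative map
\[
\psi:\W_\kk/O(\W_\kk)\to\cG_\kk^N=U(\g,f).
\]

\textbf{Step 3.} Order the monomial basis of $\W_\kk$ so that the modes $w^i_{(-n)}$ with $n\ge2$ stand on the left. A monomial containing such a mode is congruent modulo $O(\W_\kk)$ to elements of lower weight. Hence the source of $\psi$ is spanned by the ordered monomials in the $w^i_{(-1)}$. By Step 2, their images have as leading terms the monomials in the $s_i$, which form a basis of $\cO(S)=\cO(\Sigma)^N$. Since $\gr(\cG^N)\subset\cO(\Sigma)^N$, these images form a basis of $U(\g,f)$. Therefore $\psi$ is bijective.\qed

\begin{Rem}\mbox{}
\begin{enumerate}
\item Let $G=SL_2$ with standard basis $e,h,f$, let $2$ be invertible, and let $y$ be the coordinate on $N$. Then
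\[
\rho(X_h)=X_h-2y,\qquad \rho(X_f)=X_f+y_{(-1)}X_h-y^2+k\,\partial y .
\]
The algebra $\W$ is freely generated by $X_f+\frac14X_{h\,(-1)}X_h+\frac{k+1}2\partial X_h$. In characteristic $p$ one has $\rho(z_{h,1})=z_{h,1}-2y^p$. So $z_{h,1}$ is a BRST cocycle that does not lie in $\W$.
\item We do not determine the full centre of $\W$. It can be larger than $\z_p(\W)$ even at noncritical levels, as \cite{ATV} shows for $f=0$.
\item Our results do not cover pairs $(\kk,f)$ that fail to be good, which occur at bad primes. For these $B^\bullet$ is still defined, but Lemma \ref{Lem:slice} is not available.
\end{enumerate}
\end{Rem}

\end{document}
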